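\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Universal thermal diode: Shaping of heat flux by a single nonlinear site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We place one particle of a harmonic chain on a slowly modulated Frenkel-Kontorova substrate and determine, up to uniform approximation, all possible dependences of the heat current on the two bath temperatures. They are exactly the continuous functions lying between $0$ and $\gamma(T_L-T_R)/2$, where $\gamma$ is the friction of the baths. In particular, at any length, one fixed device has an arbitrarily large rectification ratio at all temperatures of a prescribed range and at all biases above an arbitrarily small one, with a forward conductance arbitrarily close to the maximum that the baths allow. Complete proofs are given.
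\end{abstract}
\maketitle

Little is known exactly about the heat current through a nonlinear lattice far from equilibrium \cite{Review}. For large classes of chains the steady state is known to exist and to carry heat from the hot bath to the cold one \cite{EPR}. The shape of the characteristic $J(T_L,T_R)$, which decides what the lattice can do as a device, has mostly been left to simulations.

The best studied shape is that of a diode. After the rectifier of Terraneo, Peyrard and Casati \cite{TPC}, Li, Wang and Casati \cite{LWC} joined two Frenkel-Kontorova (FK) segments by a weak spring. For bath temperatures differing by a factor of three, they found numerically a ratio $|J_+/J_-|\sim100$ between the forward and reverse currents. Replacing one segment by a Fermi-Pasta-Ulam lattice raised the ratio to about $2000$ \cite{LLW}. In these designs the weak link also suppresses the forward current, and the effect fades in long chains \cite{LWC,HYZ}. Long range forces \cite{LR}, ballistic spacers \cite{Spacer} and graded rotors \cite{Rotor} have been proposed against this decay, and nonlinear links as a route to higher ratios \cite{Interface}. These studies rest on numerics or on approximations (see also \cite{Pert}). Nearly perfect rectification has been reported in quantum spin chains \cite{Spin}, and derived for a gas particle under gravity, where it is traded against the current \cite{Gravity}.

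In this Letter we solve the general problem of which characteristics a chain can have. We prove that a single nonlinear site reproduces, to any accuracy, every continuous characteristic compatible with the entropy balance. The ideal diode is a special case. Its ratio is as large as we please, it needs no weak link, and its baths need neither be far apart nor lie on opposite sides of a threshold temperature.

We use three earlier ideas. Landauer's blowtorch argument shows that the occupation of two states depends on the temperature along the path between them \cite{Landauer}. Hayashi and Sasa showed, for a driven Brownian particle, that a slowly varying potential measures an effective temperature equal to diffusivity over mobility \cite{HS}. Two-scale potentials are treated by the corrector method of homogenization \cite{Homog}. The new step is to show that one particle has two effective temperatures which together determine both $T_L$ and $T_R$, and to let them select the conductance.

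We consider $N\ge2$ unit masses with free ends and Hamiltonian
\begin{equation}
H=\sum_{i=1}^N\frac{p_i^2}{2}+\frac k2\sum_{i=1}^{N-1}(x_{i+1}-x_i)^2+U(x_N),
\label{eq:H}
\end{equation}
where $U$ is smooth and periodic. Particles $1$ and $N$ are coupled to Langevin baths with friction $\gamma$ and temperatures $T_L$ and $T_R$, and $k_B=1$. The pair $T=(T_L,T_R)$ ranges over an arbitrary square $K=[T_{\min},T_{\max}]^2$ with $T_{\min}>0$, and $T_0=(T_L+T_R)/2$. The current from left to right is $J(T)=\gamma(T_L-\av{p_1^2})$, where $\av{\cdot}$ is the steady state average. For $U=0$ the conductance is
\begin{equation}
g_0=\frac{\gamma}{2}\,\frac{k}{k+\gamma^2}
\label{eq:g0}
\end{equation}
for every $N$. Our substrates are FK potentials whose depth and offset vary slowly,
\begin{equation}
U(y)=\Phi(y/n)-A(y/n)\cos qy .
\label{eq:U}
\end{equation}
Here $n$ is an integer, and $A$ and $\Phi$ are smooth even functions of period $\ell=2\pi/q$.

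{\bf Theorem 1.} {\it Fix $N\ge2$, $k>0$, $\gamma>0$ and $K$.

(a) For every $U$, the current $J(T)$ is continuous and lies between $0$ and $\gamma(T_L-T_R)/2$.

(b) Let $J_*$ be any continuous function on $K$ lying between $0$ and $g_0(T_L-T_R)$, and let $\epsilon>0$. There is a substrate (\ref{eq:U}) such that $|J(T)-J_*(T)|\le\epsilon$ for all $T\in K$.}

Since $g_0\to\gamma/2$ as $k\to\infty$, the two parts match. At each $N$, the uniform closure of the set of characteristics, as $k$ and $U$ vary, consists of all continuous functions obeying the bound (a). That bound is an instance of known entropic bounds on currents \cite{Bound}. Its proof does not use the form of the potential energy, so other interactions cannot do better with the same baths. Part (b) is our main result. It allows, for example, any finite number of regions of negative differential resistance, or of reversals of the rectifying direction, at prescribed temperatures.

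For the diode we can also use one substrate for many lengths. As in \cite{LWC}, put $J_+=J(T_+,T_-)$ and $J_-=J(T_-,T_+)$ for $T_+>T_-$.

{\bf Theorem 2.} {\it Fix $k$, $\gamma$, $K$, $N_{\max}$, $\delta>0$ and $0<\epsilon<1$. There is a substrate (\ref{eq:U}) such that
\begin{equation}
\frac{J_+}{T_+-T_-}\ge(1-\epsilon)g_0,\qquad
\frac{|J_-|}{T_+-T_-}\le\epsilon g_0
\label{eq:diode}
\end{equation}
for all $2\le N\le N_{\max}$ and all $(T_+,T_-)\in K$ with $T_+-T_-\ge\delta$.}

We first collect general facts on the steady state. We then study the effect of the depth $A$ and of its modulation, and from these we build the devices.

{\it Steady state.}
Put $\omega=\sqrt k$, $r_i=\omega(x_{i+1}-x_i)$, $M=2N-1$ and $z=(p_1,r_1,p_2,\dots,r_{N-1},p_N)\in\mathbb{R}^M$. We abbreviate $y=x_N$, $p=p_N$ and $r=r_{N-1}$. The state is $X=(y,z)$, with $y$ taken modulo the period of $U$. The semigroup $P_t$ has generator
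\begin{equation}
L=p\,\partial_y+Bz\cdot\nabla_z-U'\partial_p+\gamma T_L\partial_{p_1}^2+\gamma T_R\partial_p^2 ,
\end{equation}
where $(Bz)_j=\omega(z_{j+1}-z_{j-1})-\gamma(\delta_{j1}+\delta_{jM})z_j$ and $z_0=z_{M+1}=0$.

The matrix $B$ is stable. Indeed, its symmetric part is nonpositive and forces any eigenvector whose eigenvalue has nonnegative real part to have first component zero. The three-term recursion then makes all components vanish. The same holds for the matrix $B'$ obtained by deleting the last row and column.

For even $m\ge2$, let $\cS_m$ be the space of smooth functions of $X$ for which all the seminorms $\sup|\partial^\alpha f|/(1+|z|)^m$ are finite. In the next lemma we also allow constant forces on the end particles, which add $F_L\partial_{p_1}+F_R\partial_p$ to $L$. They are zero elsewhere, unless stated otherwise.

{\bf Lemma 1.} {\it There is a unique steady state. It has a smooth density, and its moments in $z$ have bounds that depend on $U$ only through $\sup|U'|$. For $f\in\cS_m$ the function $\Gamma f=\int_0^\infty(P_tf-\av f)\,dt$ belongs to $\cS_m$ and solves $-L\Gamma f=f-\av f$. If $U=Au$ with $u$ fixed, then $\av f$ and $\Gamma f\in\cS_m$ depend smoothly on $\lambda=(A,T_L,T_R,F_L,F_R)$.}

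{\it Proof.} All estimates below are locally uniform in $\lambda$. Take $P>0$ with $B^{\sf T}P+PB=-1$, and put $V=(1+z\cdot Pz)^{m/2}$. The forces are bounded, so $LV\le-C^{-1}V+C$. This gives the moment bounds.

Let $X^0_t$ be the Gaussian process with $U=0$ and $y\in\mathbb{R}$, started at $X$. Order the coordinates as $p_N,x_N,p_{N-1},\dots,p_1,x_1$. The drift matrix maps each basis vector but the last to a nonzero multiple of the next, plus a combination of itself and earlier ones. Hence the linear system is controllable by a force on $p$, and $X^0_t$ is nondegenerate for $t>0$. The same triangular structure gives H\"ormander's bracket condition for every $U$, so stationary densities are smooth \cite{Hor}.

By controllability, an initial displacement $d$ can be steered to zero in unit time. Let $\sigma v_t$, with $\sigma^2=2\gamma T_R$, be a smooth control force that does this, and let $d_t$ be the $y$ component of the displacement. Both can be taken linear in $d$. Girsanov's theorem gives
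\begin{equation}
P_1f(X+d)=\mathbb{E}\Big[f(X^0_1)\,e^{\int_0^1\vartheta\,dW-\frac12\int_0^1\vartheta^2dt}\Big],
\label{eq:Gir}
\end{equation}
where $\vartheta_t=-U'(y^0_t+d_t)/\sigma-v_t$ and $W$ is the Brownian motion of the right bath.

Take first $d=0$. Integration by parts gives
\[
\int_0^1U'(y^0_t)\,dW_t=U'(y^0_1)W_1-\int_0^1W_tU''(y^0_t)\,p^0_t\,dt .
\]
Conditioned on $X_1^0$, the pair $(W,p^0)$ is Gaussian. The conditional mean of the exponent in (\ref{eq:Gir}) is therefore bounded when $X$ and $X^0_1$ stay in compact sets. By Jensen's inequality, the transition density at time $1$ has a positive lower bound on compact sets, also for $y\in\mathbb{R}$.

We now use Harris' theorem \cite{HM}: if $P_1V\le\kappa V+C$ with $\kappa<1$, and the transition probabilities from each sublevel set of $V$ dominate a common nonzero measure, then the steady state exists and is unique, and $P_1^jf\to\av f$ geometrically in the norm $\sup|f|/V$, with constants depending only on these data. Thus $\Gamma$ is bounded in that norm.

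For $|d|\le1$, $\vartheta$ and all its derivatives in $d$ are bounded. Differentiating (\ref{eq:Gir}) bounds each seminorm of $P_1f$ by $C\sup|f|/V$. The stochastic flow has bounded derivatives of all orders for $t\le1$, so these $P_t$ are uniformly bounded on $\cS_m$. The identity $\Gamma f=P_1\Gamma f+\int_0^1(P_tf-\av f)dt$ now shows that $\Gamma$ is continuous on $\cS_m$. The equation for $\Gamma f$ follows from its definition.

Finally, $\delta L=L_{\lambda'}-L_\lambda$ is linear in $\lambda'-\lambda$ and continuous on $\cS_m$. We have
\begin{align}
\av f_{\lambda'}-\av f_\lambda&=\av{\delta L\,\Gamma_\lambda f}_{\lambda'},\label{eq:resp}\\
\Gamma_{\lambda'}f-\Gamma_\lambda f&=\Gamma_{\lambda'}\delta L\,\Gamma_\lambda f-\av{\delta L\,\Gamma_\lambda^2f}_{\lambda'}.\nonumber
\end{align}
The first line restates $\av{L_{\lambda'}\Gamma_\lambda f}_{\lambda'}=0$. In the second, both sides have the same image under $L_{\lambda'}$ and the same mean. These identities give continuity in $\lambda$, then differentiability, and by iteration smoothness. $\square$

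Below, to test with a function $f$ means to use $\av{Lf}=0$.

{\it Upper bound on the current.}
We prove Theorem 1(a). Continuity follows from Lemma 1. Let $\theta_i=\av{p_i^2}$. Testing with $H$ gives $\theta_1+\theta_N=T_L+T_R$, so
\begin{equation}
\theta_1=T_L-J/\gamma,\qquad\theta_N=T_R+J/\gamma .
\label{eq:theta}
\end{equation}
Let $\varrho$ be the stationary density and $\cI_i=\int(\partial_{p_i}\varrho)^2/\varrho$. Take a smooth $\varphi$ with $\varphi(0)=\varphi'(0)=0$, such that $\varphi''$ has compact support in $(0,\infty)$ and $0\le\varphi''(t)\le1/t$. The drift has divergence $-2\gamma$, so $L^*\varrho=0$ implies
\begin{multline*}
\gamma\varphi''(\varrho)\big[T_L(\partial_{p_1}\varrho)^2+T_R(\partial_p\varrho)^2\big]\\
=L^*\varphi(\varrho)+2\gamma[\varrho\varphi'(\varrho)-\varphi(\varrho)] .
\end{multline*}
The last bracket is at most $\varrho$. Integrate against $\psi(H/E)$, where $0\le\psi\le1$ is a cutoff equal to $1$ near $0$, and let $E\to\infty$. The term with $L^*$ disappears, because $\varphi(\varrho)\le C\varrho$ and $|L\psi(H/E)|\le C(1+|z|^2)/E$. Letting $\varphi''$ increase to $1/t$, we get
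\begin{equation}
T_L\cI_1+T_R\cI_N\le2 .
\label{eq:Fisher}
\end{equation}
The Schwarz inequality, applied to $1=-\int p_i\partial_{p_i}\varrho$, gives $\cI_i\ge1/\theta_i$. With (\ref{eq:theta}), the bound $T_L/\theta_1+T_R/\theta_N\le2$ becomes $J(T_L-T_R-2J/\gamma)\ge0$, as claimed. $\square$

{\it Effect of the substrate depth $A$.}
Let $U=-A\cos qy$ with constant $A$. Denote the average by $\av\cdot_A$ and the current by $j(A;T)$, and put $S=\sin qy$. The symmetry $X\to-X$ gives $\av p_A=\av S_A=0$. With $\chi=\Gamma p$, define the diffusivity, the mobility and the inverse effective temperature by
\begin{equation}
D=\av{p\chi}_A,\quad\mu=\av{\partial_p\chi}_A,\quad\beta(A;T)=\mu/D .
\end{equation}
Testing with $\chi^2$ gives
\begin{equation}
D=\gamma T_L\av{(\partial_{p_1}\chi)^2}_A+\gamma T_R\av{(\partial_p\chi)^2}_A .
\label{eq:D}
\end{equation}
Thus, for $y\in\mathbb{R}$, the martingale $y_t+\chi(X_t)$ has increments of variance $2Dt$. If $D$ were zero, positivity of the transition density would force $y+\chi$ to be constant. This is impossible, since $\chi$ is periodic in $y$. Hence $D>0$, and $j$, $D$ and $\beta$ are smooth in $(A,T)$. We need three regimes.

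(1) {\it Flat substrate.}
For $A=0$ the chain is exactly solvable \cite{Harm}. In the steady state $y$ is uniform, and $z$ is an independent centered Gaussian. Substitution in the stationary equation for the covariance verifies that its only nonzero entries are $\av{z_iz_{i+1}}=-j/\omega$, $\av{z_i^2}=T_0$ for $1<i<M$, and $\theta_{1,N}=T_0\pm\gamma j/k$, where $j=g_0(T_L-T_R)$. This confirms (\ref{eq:g0}). The last particle has kinetic temperature
\begin{equation}
\theta=T_0-\frac{\gamma^2(T_L-T_R)}{2(k+\gamma^2)}\in(0,2T_0).
\label{eq:th0}
\end{equation}
One checks likewise that $\chi$ equals
\[
\chi_0=\mu_0\Big(\sum_ip_i-\frac\gamma\omega\sum_ir_i\Big),\qquad\mu_0=\frac1{2\gamma}.
\]
Hence $\mu=\mu_0$, $D=\mu_0T_0$ and $\beta(0;T)=1/T_0$.

(2) {\it Deep substrate limit.}
For large $A$ the last particle oscillates far above the phonon band and blocks the current. This is the band mismatch of \cite{TPC,LWC}, and here it can be proved.

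{\bf Lemma 2.} {\it For fixed $q$ there is $C$ such that $|j(A;T)|\le CA^{-1/16}$ for all $A\ge1$ and $T\in K$.}

{\it Proof.} No constant below depends on $A$. By (\ref{eq:theta}), $\av{p^2}\le C$. The first $M-1$ components $z'$ of $z$ obey a linear equation with stable matrix $B'$, driven by $\omega p$ and by the left noise. Testing with a Lyapunov form of $B'$ gives $\av{|z'|^2}\le C(1+\av{p^2})$. Thus $\av{|z|^2}\le C$. Testing with $pS$ gives
\begin{equation}
Aq\av{S^2}=q\av{p^2\cos qy}-\av{(\gamma p+\omega r)S}\le C .
\label{eq:S2}
\end{equation}
So the particle stays near the minima or the maxima of $U$.

To exclude the maxima, let $c=\sin^2(qy/2)$ and $\tau=\tanh p$. Since $(Sc)'=q(S^2-c)$, testing with $Sc\tau$ gives
\begin{multline*}
q\av{cp\tau}+Aq\av{S^2c\tau'}\\
=q\av{S^2p\tau}+\av{Sc[\gamma T_R\tau''-(\gamma p+\omega r)\tau']} .
\end{multline*}
The right side is at most $CA^{-1/2}$ by (\ref{eq:S2}). As $\tau'>0$ and $\tau^2\le p\tau$, we get $\av{c\tau^2}\le CA^{-1/2}$. On the other hand
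\[
\av{c(1-\tau^2)}=-\int c\tau\,\partial_p\varrho\le\big(\av{c\tau^2}\,\cI_N\big)^{1/2}.
\]
With (\ref{eq:Fisher}) this yields $\av c\le CA^{-1/4}$.

The energy $\tilde H=H+A=|z|^2/2+2Ac$ therefore has mean at most $CA^{3/4}$. Testing with $\tilde H^2$ gives
\[
\av{\tilde H(p_1^2+p^2)}=2T_0\av{\tilde H}+T_L\theta_1+T_R\theta_N ,
\]
and so $\av{p^4}\le CA^{3/4}$.

Testing with $p^2/2+U$ gives $j=-\omega\av{rp}$. Testing with $r\sin2qy$ gives
\[
\av{rp}=2\av{rpS^2}-\frac{\omega}{2q}\av{(p-p_{N-1})\sin2qy}.
\]
The last term is $O(A^{-1/2})$ by (\ref{eq:S2}). The first term on the right is bounded in modulus by $2\av{r^2}^{1/2}\av{p^4}^{1/4}\av{S^2}^{1/4}\le CA^{3/16-1/4}$. $\square$

(3) {\it Shallow substrate limit.}
On a flat substrate the chain slides as a whole and feels only $T_0$. A fine, weak corrugation makes it feel the kinetic temperature of the last particle as well.

{\bf Lemma 3.} {\it For all large $q$, and then all small $a>0$, the function $\beta(a;T)-1/T_0$ on $K$ vanishes at $T_L=T_R$ and increases strictly with $T_L-T_R$ at fixed $T_0$. Consequently the map
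\[
\xi(T)=\big(\beta(0;T),\,\beta(a;T)\big)
\]
is injective on $K$.}

{\it Proof.} At $T_L=T_R$ the state is Gibbsian, and integration by parts in $p$ gives $D=T_0\mu$. In general, $L\chi_0=-p-Aq\mu_0S$, so $\chi=\chi_0-Aq\mu_0\Gamma S$. Insert this in (\ref{eq:D}) and test with $(\Gamma S)^2$. With $\partial_v=T_L\partial_{p_1}+(T_R-T_0)\partial_p$ we obtain the exact relation
\begin{equation}
D-T_0\mu=(Aq\mu_0)^2\av{S\,\Gamma S}_A-Aq\mu_0\av{\partial_v\Gamma S}_A .
\label{eq:exact}
\end{equation}

We expand it in $A$. For the flat substrate, let $\Sigma(t)$ be the stationary variance of $y_t-y_0$, and let $R(t)$ be the derivative of $y_t$ with respect to the initial value of $p$. Put
\[
Q_0=\int_0^\infty e^{-q^2\Sigma/2}dt,\qquad Q_1=\int_0^\infty tR\,e^{-q^2\Sigma/2}dt .
\]
At $A=0$, the initial position $y_0$ is uniform and independent of the Gaussian increment $y_t-y_0$. Hence $\av{S\,\Gamma S}_0=Q_0/2$.

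For the second term, add $F\partial_v$ to $L$ and call the resulting mean of $S$ by the name $\bar S(A,F)$. By (\ref{eq:resp}),
\[
\partial_F\bar S=\av{\partial_v\Gamma S},\qquad\partial_A\bar S=-q\av{S\,\partial_p\Gamma S}.
\]
At $A=0$ the force leaves $\Sigma$ and $R$ unchanged, and testing with $\chi_0$ gives the mean velocity $\av p=F\mu_0T_0$. Moreover $\partial_pP_tS=qR(t)\,\mathbb{E}_X\cos qy_t$, which decays exponentially because the variance of $y_t$ grows linearly. Averaging over $y_0$, we find
\[
\partial_A\bar S(0,F)=\frac{q^2}{2}\int_0^\infty R(t)\sin(qF\mu_0T_0t)\,e^{-q^2\Sigma/2}dt .
\]
Equality of the mixed derivatives of $\bar S$ gives $\av{\partial_v\Gamma S}_A=Aq^3\mu_0T_0Q_1/2+O(A^2)$. Equation (\ref{eq:exact}) now yields
\begin{equation}
\beta(A;T)=\frac1{T_0}-\frac{qA^2}{4\gamma T_0^2}\,Y_q+O(A^3),
\label{eq:beta}
\end{equation}
where $Y_q=qQ_0-T_0q^3Q_1$. Since $\beta$ is smooth, the $T$ derivatives of the remainder are also $O(A^3)$, uniformly on $K$ at fixed $q$.

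By (\ref{eq:th0}) we may use $(T_0,\theta)$ as coordinates on $K$. Substituting $t=u/q$,
\[
Y_q=\int_0^\infty\big[1-T_0\,u\,qR(u/q)\big]\,e^{-q^2\Sigma(u/q)/2}\,du .
\]
We have $R=t+O(t^2)$ and $|R|\le Ct$. The variance $\Sigma$ is linear in $(T_L,T_R)$ with nonnegative coefficients, so $|\partial_\theta\Sigma|\le C\Sigma$. It is positive for $t>0$, equals $\theta t^2+O(t^3)$ for small $t$, and is asymptotic to $2\mu_0T_0t$ for large $t$. Hence $\partial_\theta\Sigma=t^2+O(t^3)$, and $q^2\Sigma(u/q)\ge C^{-1}\min(u,u^2)$ for $q\ge1$. By dominated convergence, as $q\to\infty$,
\begin{align*}
\partial_\theta Y_q&\to\partial_\theta\int_0^\infty(1-T_0u^2)e^{-\theta u^2/2}du\\
&=\sqrt{\frac\pi8}\;\frac{3T_0-\theta}{\theta^{5/2}}>0
\end{align*}
uniformly on $K$. So $\partial_\theta\beta(a;T)<0$ on $K$ for large $q$ and then small $a$. Since $\theta$ decreases with $T_L-T_R$, the lemma follows. $\square$

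{\it Effect of slow modulation.}
We return to the substrate (\ref{eq:U}) and write $s=y/n$. Define the smooth functions
\begin{align*}
b(A;T)&=\av{p\,\partial_A\chi+\cos(qy)\,\partial_p\chi}_A,\\
Z(A;T)&=\frac1{D(A;T)}\exp\int_0^A\frac{b(\alpha;T)}{D(\alpha;T)}\,d\alpha>0 .
\end{align*}

{\bf Lemma 4.} {\it Fix $q$, $A(s)$ and $\Phi(s)$. As $n\to\infty$, the current converges uniformly on $K$ to $\int_0^\ell j(A(s);T)\rho_T(s)\,ds$, where $\rho_T$ is the probability density}
\begin{equation}
\rho_T(s)\propto Z(A(s);T)\,\exp\Big[-\int_0^s\beta(A;T)\,d\Phi\Big].
\label{eq:rho}
\end{equation}

{\it Proof.} Let $f(s,y,z)$ be $\ell$-periodic in $s$ and $y$, and smooth in $s$ with values in some $\cS_m$. Let $\av f_n$ be the stationary mean of $f(y/n,y,z)$. On such functions the generator acts as $L_{A(s)}+n^{-1}\cM$, where $L_A$ is the generator for constant depth $A$ and
\[
\cM=p\,\partial_s-\big[\Phi'(s)-A'(s)\cos qy\big]\partial_p .
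\]
Since $\sup|U'|$ is bounded in $n$, so are all moments of $z$. Testing with $\Gamma_{A(s)}f$, which is admissible by Lemma 1, gives
\begin{equation}
\av f_n=\av{\bar f}_n+O(1/n),\qquad\bar f(s)=\av{f(s,\cdot)}_{A(s)},
\label{eq:local}
\end{equation}
uniformly on $K$.

Next, $\av{h(s)p}_n=0$ for every smooth periodic $h$. For constant $h$ this holds because $U$ is even. For $h$ of mean zero it follows by testing with a primitive of $h$. Therefore testing with $h(s)\chi_{A(s)}$ gives $\av{\cM(h\chi)}_n=0$. By (\ref{eq:local}),
\begin{equation}
\av{Dh'+(bA'-\mu\Phi')h}_n=O(1/n).
\label{eq:weak}
\end{equation}
Take any sequence of temperature pairs $T^{(n)}\to T$ in $K$, and let $\rho$ be a weak limit point of the laws of $s$ on the circle. By (\ref{eq:weak}), $(D\rho)'=(bA'-\mu\Phi')\rho$ in the sense of distributions. As $D>0$, the only normalized solution is (\ref{eq:rho}). Applying (\ref{eq:local}) to $f=p_1^2$ gives convergence of the current along $T^{(n)}$. The limit is continuous in $T$ and $K$ is compact, so the convergence is uniform. $\square$

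{\it Rectifying mechanism.}
Fix $q$ and $a$ as in Lemma 3. We build $A$ and $\Phi$ on half a period and extend them by reflection. The half period consists of plateaus, on which $A=A_i$ and $\Phi$ are constant, joined by smooth ramps. It begins and ends with a plateau. On the ramps we change one function at a time, and we change $\Phi$ only while $A=0$ or $A=a$.

Shrinking the ramps leaves the range of $A$ and the total variation of $\Phi$ unchanged. The right side of (\ref{eq:rho}) thus stays bounded above and below, and the weight of the ramps tends to zero. Taking first short ramps and then large $n$, we can bring the current as close as we wish, uniformly on $K$, to
\begin{equation}
\sum_iw_i(T)\,j(A_i;T),\qquad w_i\propto l_i\,Z(A_i;T)\,e^{-\phi_i\cdot\xi(T)} .
\label{eq:mix}
\end{equation}
Here $\sum_iw_i=1$, and $l_i$ is the relative length of plateau $i$. The two components of $\phi_i$ are the net rises of $\Phi$ made at $A=0$ and at $A=a$ before plateau $i$. Adding a common vector to all $\phi_i$ does not change the weights. So $A_i$, $l_i>0$ and $\phi_i\in\mathbb{R}^2$ can be chosen freely.

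The diode needs two plateaus of equal length. The first is insulating: by Lemma 2 we choose its depth $A_*$ so that $|j(A_*;T)|\le\epsilon g_0\delta/3$ on $K$. The second is flat and has conductance $g_0$. From the first to the second, $\Phi$ rises by $\Lambda$ at $A=0$ and falls by $\Lambda$ at $A=a$. Then
\begin{equation}
\frac{w_{\rm flat}}{w_{\rm deep}}=\frac{Z(0;T)}{Z(A_*;T)}\;e^{\Lambda[\beta(a;T)-1/T_0]} .
\label{eq:two}
\end{equation}
The two plateaus are thus separated by a hill with one smooth slope and one corrugated slope. When $T_L>T_R$ the corrugated slope is effectively the colder one, and the particle collects at its foot, on the conducting plateau. When $T_L<T_R$ it is the hotter one, and the particle collects on the insulating plateau. The switch responds to the sign of the bias, whatever $T_0$ may be.

By Lemma 3 and compactness, the bracket in (\ref{eq:two}) has the sign of $T_L-T_R$ and is bounded away from zero for $|T_L-T_R|\ge\delta$. The prefactor is bounded above and below. For large $\Lambda$, the sum (\ref{eq:mix}) is therefore within $\epsilon g_0\delta/3$ of the current of the favored plateau. Allowing the same error for the ramps and for finite $n$ together, we obtain (\ref{eq:diode}).

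We chose in turn $q$, $1/a$, $A_*$, $\Lambda$, the inverse ramp length and $n$. Each only had to be large enough, given the earlier ones. The same choices can thus serve all $N\le N_{\max}$, which proves Theorem 2. $\square$

{\it Arbitrary characteristics.}
We now prove Theorem 1(b). Put $\eta=\epsilon/4$, and take $A_*$ with $|j(A_*;T)|\le\eta$ on $K$. Since $J_*(T)$ lies between $0$ and $j(0;T)$, continuity in $A$ provides, for each $T$, a depth $A\in[0,A_*]$ with $|j(A;T)-J_*(T)|\le\eta$.

The inverse of $\xi$ is uniformly continuous on the compact set $\xi(K)$. Hence there is $\zeta>0$ such that $|\xi(T)-\xi(T')|\le2\zeta$ implies
\[
|j(A;T)-j(A;T')|+|J_*(T)-J_*(T')|\le\eta
\]
for all $A\in[0,A_*]$. Choose finitely many pairs $T^i\in K$ such that every point of $\xi(K)$ is within $\zeta$ of some $\xi_i=\xi(T^i)$. To each of them assign a plateau with depth $A_i\in[0,A_*]$ satisfying $|j(A_i;T^i)-J_*(T^i)|\le\eta$, and with
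\[
l_i\propto e^{-\Lambda|\xi_i|^2},\qquad\phi_i=-2\Lambda\xi_i .
\]
Completing the square in (\ref{eq:mix}) gives
\begin{equation}
w_i(T)\propto Z(A_i;T)\,e^{-\Lambda|\xi(T)-\xi_i|^2}.
\end{equation}
The particle thus favors the plateaus designed for temperatures close to the actual ones.

Since $Z$ is bounded above and below, the plateaus with $|\xi(T)-\xi_i|>2\zeta$ have total weight at most $Ce^{-3\Lambda\zeta^2}$, with $C$ independent of $T$ and $\Lambda$. On every other plateau $|j(A_i;T)-J_*(T)|\le2\eta$. For large $\Lambda$ the sum (\ref{eq:mix}) is therefore within $3\eta$ of $J_*$ on all of $K$. Short ramps and large $n$ add an error of at most $\eta$. This completes the proof. $\square$

{\it Effect of the chain length.}
In a two-segment diode the bulk resistance grows with $N$ and eventually hides the interface. For the parameters of \cite{LWC} this was estimated to happen at $N\sim10^5$. Here the bulk is ballistic, as with the spacer of \cite{Spacer}, and $g_0$ does not depend on $N$. The attainable characteristics are thus the same at every length. The substrate does depend on $N$ in Theorem 1, and on $N_{\max}$ in Theorem 2. We have not shown that a fixed substrate works as $N\to\infty$.

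Some remarks on the scope of these results are in order. The chain (\ref{eq:H}) has the same ingredients as that of \cite{LWC}, namely harmonic springs, a static periodic substrate and two Langevin baths. It is nevertheless a different lattice, with free ends, and we claim nothing about the two-segment model itself. No exact tuning is needed. The identity (\ref{eq:resp}) holds for any two substrates of the same period, so both theorems survive periodic changes of $U$ that are small enough in $\sup|U'|$. In particular $U$ may be replaced by a finite cosine series. On the other hand, our proofs give no useful bound on the period of the substrate. We also expect the switching time to grow exponentially with $\Lambda$, since the particle has to cross the hill. How accuracy trades against speed is the main open question for a practical device.

In summary, a harmonic chain with one nonlinear site approximates every continuous heat current characteristic that the entropy balance permits. Among them is the ideal diode, which combines an arbitrarily large rectification ratio with nearly maximal forward conductance, over any prescribed range of temperatures and down to any prescribed nonzero bias.

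\begin{thebibliography}{99}
\bibitem{Review} S. Lepri, R. Livi, and A. Politi, Phys. Rep. {\bf 377}, 1 (2003); A. Dhar, Adv. Phys. {\bf 57}, 457 (2008); N. Li {\it et al.}, Rev. Mod. Phys. {\bf 84}, 1045 (2012).
\bibitem{EPR} J.-P. Eckmann, C.-A. Pillet, and L. Rey-Bellet, Commun. Math. Phys. {\bf 201}, 657 (1999); J. Stat. Phys. {\bf 95}, 305 (1999).
\bibitem{TPC} M. Terraneo, M. Peyrard, and G. Casati, Phys. Rev. Lett. {\bf 88}, 094302 (2002).
\bibitem{LWC} B. Li, L. Wang, and G. Casati, Phys. Rev. Lett. {\bf 93}, 184301 (2004).
\bibitem{LLW} B. Li, J. Lan, and L. Wang, Phys. Rev. Lett. {\bf 95}, 104302 (2005).
\bibitem{HYZ} B. Hu, L. Yang, and Y. Zhang, Phys. Rev. Lett. {\bf 97}, 124302 (2006).
\bibitem{LR} E. Pereira and R. R. \'Avila, Phys. Rev. E {\bf 88}, 032139 (2013); S. Chen, E. Pereira, and G. Casati, EPL {\bf 111}, 30004 (2015).
\bibitem{Spacer} S. Chen, D. Donadio, G. Benenti, and G. Casati, arXiv:1712.03373.
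\bibitem{Rotor} S. You, D. Xiong, and J. Wang, arXiv:1909.03599.
\bibitem{Interface} L. Defaveri, A. A. A. Almeida, and C. Anteneodo, arXiv:2209.05610.
\bibitem{Pert} E. Pereira, Phys. Rev. E {\bf 82}, 040101(R) (2010); L. Defaveri and C. Anteneodo, arXiv:2105.01849.
\bibitem{Spin} V. Balachandran, G. Benenti, E. Pereira, G. Casati, and D. Poletti, Phys. Rev. Lett. {\bf 120}, 200603 (2018).
\bibitem{Gravity} R. Luo, C. Yang, J. Guo, and Q. Zhang, arXiv:2607.14136.
\bibitem{Landauer} R. Landauer, Phys. Rev. A {\bf 12}, 636 (1975); M. B\"uttiker, Z. Phys. B {\bf 68}, 161 (1987).
\bibitem{HS} K. Hayashi and S. Sasa, Phys. Rev. E {\bf 69}, 066119 (2004).
\bibitem{Homog} G. A. Pavliotis and A. M. Stuart, {\it Multiscale Methods} (Springer, New York, 2008); A. B. Duncan, S. Kalliadasis, G. A. Pavliotis, and M. Pradas, arXiv:1604.04530.
\bibitem{Bound} N. Shiraishi, K. Saito, and H. Tasaki, Phys. Rev. Lett. {\bf 117}, 190601 (2016); A. Dechant and S. Sasa, Phys. Rev. E {\bf 97}, 062101 (2018).
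\bibitem{Hor} L. H\"ormander, Acta Math. {\bf 119}, 147 (1967).
\bibitem{HM} M. Hairer and J. C. Mattingly, Progr. Probab. {\bf 63}, 109 (2011).
\bibitem{Harm} Z. Rieder, J. L. Lebowitz, and E. Lieb, J. Math. Phys. {\bf 8}, 1073 (1967); H. Nakazawa, Prog. Theor. Phys. Suppl. {\bf 45}, 231 (1970).
\end{thebibliography}
\end{document}
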